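\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\bD}{\bar{\Delta}}

\title{Sharp discrepancy bounds for level-permuted\\ fractional factorial designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The centered $L_2$-discrepancy of a factorial design, averaged over level permutations, is known to be a linear function of the word-length pattern. We show how far each individual permutation can be from this average. For every regular three-level design with $n$ nonconstant factors, the excess discrepancy over the full factorial lies between $\frac{575}{712}\rho^{n-3}$ and $\frac54(\frac{12}{11})^{n-2}$ times its average, where $\rho=\frac{9}{11}(\frac43)^{2/3}\approx0.991$. Both constants and both bases are best possible. We also determine the uniform minimum aberration design for every saturated case with $3^m$ runs, and prove that uniform minimum aberration designs can be worse than other regular designs by an unbounded factor. For unrestricted designs, the best possible bases are found for any number of levels.
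\end{abstract}

\section{Introduction}

Fractional factorial designs are commonly ranked by the minimum aberration criterion of Fries and Hunter (1980), which Xu and Wu (2001) extended to general nonregular designs. The criterion depends only on the word-length pattern, so it ignores the order of the levels. That order matters when the factors are quantitative [Cheng and Ye (2004)]. In particular, it affects the centered $L_2$-discrepancy (CD) of Hickernell (1998).

Tang, Xu and Lin (2012) linked the two points of view. They proved that the mean CD of all level permutations of a three-level design is a linear function of its word-length pattern. On this basis they recommended taking a minimum aberration design and searching for its best permutation, which they called a uniform minimum aberration design. Their identity was extended to any number of levels by Tang and Xu (2013), and to any discrepancy defined by a reproducing kernel by Zhou and Xu (2014). Chen and Tang (2022) obtained averaging results for orthogonal array-based designs under a broad class of criteria.

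These results concern averages, whereas the design that is actually run is the best permutation. The two can differ considerably. For example, the regular design with 81 runs and 40 factors has average CD $40.925$, and we will see that its minimum CD is $32.089$. An average bounds the minimum from above only. It therefore leaves open whether a design with a poor word-length pattern may have an excellent permutation. The lower bounds of Fang, Maringer, Tang and Winker (2006) do not settle this question, because they depend only on the size of the design. Best permutations are known for some classes of regular designs under the $\beta$-word-length pattern [Tang and Xu (2014); Wang and Xu (2022)]. For the CD, Tang, Xu and Lin (2012) found them for $3^{n-1}$ designs by formula, and for designs with 27 and 81 runs by enumeration.

Here we replace the average by two-sided bounds, in terms of the word-length pattern, that hold for every level permutation. For regular three-level designs the bounds are optimal. They show that the average is a dependable guide to the minimum for designs of practical size, and they give the exact exponential rate at which this guidance can deteriorate.

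Section~\ref{sec:bounds} states the main theorem and its asymptotic refinement. Section~\ref{sec:uma} finds the uniform minimum aberration designs in the saturated case and shows that minimum aberration does not in general lead to the smallest discrepancy. Section~\ref{sec:general} treats nonregular designs and more than three levels, and Section~\ref{sec:con} concludes. The proofs are collected in the Appendix.

\section{Discrepancy bounds for all level permutations}\label{sec:bounds}

An $(N,s^n)$-design $D=(x_{ik})$ has $N$ runs and $n$ factors with levels $0,\ldots,s-1$. Repeated runs are allowed. Put $v_{ik}=(2x_{ik}+1)/(2s)-1/2$. The CD of $D$ is
\begin{equation}\label{eq:cd}
\begin{split}
\phi(D)={}&\Bigl(\frac{13}{12}\Bigr)^n-\frac2N\sum_{i=1}^N\prod_{k=1}^n\Bigl(1+\frac{|v_{ik}|-v_{ik}^2}{2}\Bigr)\\
&+\frac1{N^2}\sum_{i,j=1}^N\prod_{k=1}^n\Bigl(1+\frac{|v_{ik}|+|v_{jk}|-|v_{ik}-v_{jk}|}{2}\Bigr).
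\end{split}
\end{equation}
Let $\PP(D)$ be the collection of the $(s!)^n$ designs obtained by permuting levels within columns. A bar denotes an average over $\PP(D)$.

We write $(A_1(D),\ldots,A_n(D))$ for the generalized word-length pattern of Xu and Wu (2001). It is constant on $\PP(D)$, and $A_1=\cdots=A_t=0$ exactly when $D$ is an orthogonal array of strength $t$. A minimum aberration design minimizes $A_1,A_2,\ldots$ sequentially.

A three-level design is \emph{regular} if its runs cover a coset of a linear subspace $\C$ of $\GF(3)^n$, each point equally often. Its \emph{words} are the nonzero vectors of $\C^\perp$, and $A_i(D)$ is the number of words with $i$ nonzero entries. Resolution at least II means that no column is constant. Resolution at least III means strength two.

Among three-level designs, the full factorial has the smallest CD, namely $(13/12)^n-(29/27)^n$. No choice of design affects this part of the discrepancy, so we study the \emph{excess}
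\[
\Delta(D)=\phi(D)-\Bigl(\frac{13}{12}\Bigr)^n+\Bigl(\frac{29}{27}\Bigr)^n\ge0.
\]
The main theorem of Tang, Xu and Lin (2012) says that, for every $(N,3^n)$-design,
\begin{equation}\label{eq:txl}
\bD(D)=\Bigl(\frac{29}{27}\Bigr)^n\sum_{i=1}^n\Bigl(\frac2{29}\Bigr)^iA_i(D).
\end{equation}
Our main result shows that the same combination of the $A_i$ controls each member of $\PP(D)$. Define
\[
\rho=\frac9{11}\Bigl(\frac43\Bigr)^{2/3}\approx0.991157,\qquad \sigma=\frac{12}{11}.
\]

\begin{theorem}\label{thm:main}
Let $D$ be a regular $(N,3^n)$-design of resolution at least {\rm II}. Then every $D'\in\PP(D)$ satisfies
\[
\frac{575}{712}\,\rho^{\,n-3}\,\bD(D)\ \le\ \Delta(D')\ \le\ \frac54\,\sigma^{\,n-2}\,\bD(D),
\]
where $\bD(D)$ is given by \eqref{eq:txl}.
\end{theorem}

\begin{example}\label{ex:sharp}
The design with runs $(0,1,2)$, $(1,2,0)$, $(2,0,1)$ has $\Delta=575/3^9$ and $\bD=712/3^9$. The design with runs $(0,0)$, $(1,1)$, $(2,2)$ has $\Delta=10/3^6$ and $\bD=8/3^6$. So each bound in Theorem~\ref{thm:main} is attained, and neither constant can be improved.
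\end{example}

The bases $\rho$ and $\sigma$ cannot be improved either. The next theorem shows this and gives the exact leading constants for large $n$. Here $o(1)$ tends to zero as $n\to\infty$, uniformly over the designs.

\begin{theorem}\label{thm:asym}
Let $D$ be as in Theorem~\ref{thm:main}, with $\bD(D)>0$, and let $D'\in\PP(D)$. Then
\[
(1-o(1))\,\rho^n\ \le\ \frac{\Delta(D')}{\bD(D)}\ \le\ \Bigl(\frac23+o(1)\Bigr)\sigma^n .
\]
If $D$ has resolution at least {\rm III}, the lower bound improves to $(1-o(1))(4/3)^{1/3}\rho^n$. Each of these three bounds is attained along a sequence of designs with $n\to\infty$. The last is attained by saturated minimum aberration designs.
\end{theorem}

\begin{example}\label{ex:27}
Table~\ref{tab:27} compares Theorem~\ref{thm:main} with the extreme values of $\Delta(D')/\bD(D)$ for 27-run minimum aberration designs. These values are calculated from the enumeration in Table~3 of Tang, Xu and Lin (2012). In each case the lower bound, which needs no search, is within $16\%$ of the true minimum.
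\end{example}

\begin{table}[ht]
\centering
\caption{Range of $\Delta(D')/\bD(D)$ for 27-run minimum aberration designs}\label{tab:27}
\medskip
\begin{tabular}{rcccc}
\hline
$n$ & Lower bound & Minimum & Maximum & Upper bound\\
\hline
5 & 0.793 & 0.886 & 1.053 & 1.623\\
7 & 0.779 & 0.903 & 1.063 & 1.931\\
9 & 0.766 & 0.911 & 1.065 & 2.298\\
11 & 0.752 & 0.844 & 1.053 & 2.735\\
13 & 0.739 & 0.825 & 1.056 & 3.255\\
\hline
\end{tabular}
\end{table}

Since a minimum is at most an average, Theorem~\ref{thm:main} gives a guarantee for selecting a design by its word-length pattern and then permuting its levels.

\begin{corollary}\label{cor}
Let $D_0$ minimize \eqref{eq:txl} among regular $(N,3^n)$-designs of resolution at least {\rm II}. Then, for every design $D$ in this class,
\[
\min_{D'\in\PP(D_0)}\Delta(D')\le\frac{712}{575}\,\rho^{\,3-n}\min_{D'\in\PP(D)}\Delta(D').
\]
\end{corollary}

The factor is below $1.36$ for $n\le13$ and below $1.45$ for $n\le20$, whatever the run size.

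\section{Three-level uniform minimum aberration designs}\label{sec:uma}

We now turn to the minimum itself. Let $N=3^m$ and $n=(N-1)/2$. The regular saturated design has one column for each one-dimensional subspace of $\GF(3)^m$, and it has minimum aberration. Let $D_*$ be this design, with constants added to its columns so that it contains the center run $(1,\ldots,1)$. It turns out that $D_*$ is best not only among its own level permutations, but among all orthogonal arrays of its size.

\begin{theorem}\label{thm:sat}
Let $m\ge2$, $N=3^m$ and $n=(N-1)/2$. Every $(N,3^n)$-design $D$ of strength two, regular or not, satisfies $\phi(D)\ge\phi(D_*)$, and
\begin{align*}
\phi(D_*)={}&\Bigl(\frac{13}{12}\Bigr)^n-\frac2N\Bigl[1+(N-1)\Bigl(\frac{10}9\Bigr)^{N/3}\Bigr]\\
&+\frac1{N^2}\Bigl[3N-2+(N-1)\Bigl(\frac43\Bigr)^{N/3}+(N-1)(N-3)\Bigl(\frac43\Bigr)^{N/9}\Bigr].
\end{align*}
For regular $D$, equality holds if and only if $D$ contains the center run.
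\end{theorem}

For $N=27$ the formula gives $0.397890$, the value that Tang, Xu and Lin (2012) found by enumeration. For $N=81$ it gives $32.089$, where an enumeration would involve $3^{36}$ cosets.

In view of Corollary~\ref{cor} and Theorem~\ref{thm:sat}, one might hope that uniform minimum aberration designs are always optimal among regular designs, at least up to a constant factor. This is false.

\begin{theorem}\label{thm:fail}
Let $n=(3^m-1)/2$ with $m$ sufficiently large, and let $N=3^k$ with $k=\lceil\log_2n\rceil+1$. There is a regular $(N,3^n)$-design $D^\dagger$, with distinct runs and strength two, such that
\[
\frac{\phi(D')}{\phi(D^\dagger)}\ge\frac{(4/3)^{\sqrt{2n}/3}}{135\,n^2}
\]
for every level permutation $D'$ of every minimum aberration $(N,3^n)$-design. This holds whether aberration is minimized over regular designs or over all designs.
\end{theorem}

The reason is that a minimum aberration design of this size has strength three. Strength three forces many runs to lie unusually far from the center, however the levels are permuted, and a design of strength two can avoid this.

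\section{Nonregular designs and higher numbers of levels}\label{sec:general}

Regularity is essential in Theorem~\ref{thm:main}. To see what replaces it, we work in the generality of Zhou and Xu (2014). Let $K$ be a positive semidefinite $s\times s$ matrix. Let $\bar K$ be its average over simultaneous permutations of rows and columns, and assume that $\bar K$ is positive definite. Let $\mu_D$ be the vector of relative frequencies of the $s^n$ level combinations in $D$, and let $\mu_0$ be that of the full factorial. Define
\[
\Delta_K(D)=(\mu_D-\mu_0)^TK^{\otimes n}(\mu_D-\mu_0).
\]
Its average $\bD_K(D)$ is obtained by replacing $K$ with $\bar K$, and is linear in the word-length pattern. Let $\lambda_-$ and $\lambda_+$ be the smallest and largest eigenvalues of $\bar K^{-1}K$.

\begin{theorem}\label{thm:gen}
For every $(N,s^n)$-design $D$ and every $D'\in\PP(D)$,
\[
\lambda_-^n\,\bD_K(D)\le\Delta_K(D')\le\lambda_+^n\,\bD_K(D).
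\]
The bases are best possible, even for orthogonal arrays of any fixed strength $t$. More precisely, there is a $\kappa>0$, depending only on $K$ and $t$, such that for every $n>t$ the ratio $\Delta_K/\bD_K$ of such arrays comes arbitrarily close to each of $\kappa\lambda_\pm^{n-t-1}$.
\end{theorem}

For three levels we have $\Delta=\Delta_K$, where $K$ is the all-one matrix plus $\operatorname{diag}(1/3,0,1/3)$. The eigenvalues of $\bar K^{-1}K$ are $3/2$ and the roots of $58\lambda^2-87\lambda+27$. Hence
\[
\lambda_-=\tfrac34\bigl(1-\sqrt{5/29}\bigr)\approx0.4386,\qquad\lambda_+=\tfrac32 ,
\]
which should be compared with $\rho\approx0.9912$ and $\sigma\approx1.0909$.

The arrays that show sharpness in Theorem~\ref{thm:gen} have exponentially many runs, with repetitions. For smaller designs the growth rate of the minimum CD can be found exactly. Let $d_G$, $d_A$ and $d_M$ be the geometric mean, the arithmetic mean and the maximum of the $s$ numbers $d(x)=1+|(2x+1)/(2s)-1/2|$, $x=0,\ldots,s-1$.

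\begin{theorem}\label{thm:small}
Fix $s\ge2$. For any sequence of $(N,s^n)$-designs $D$ of strength one with $n\to\infty$ and $\ln N=o(n)$,
\[
\min_{D'\in\PP(D)}\phi(D')=d_G^{\,n+o(n)},\qquad\bar\phi(D)=d_A^{\,n+o(n)},\qquad\max_{D'\in\PP(D)}\phi(D')=d_M^{\,n+o(n)} .
\]
\end{theorem}

For $s=3$ we have $d_G/d_A=\rho$ and $d_M/d_A=\sigma$. Thus the two rates in Theorem~\ref{thm:main} are reached by every sequence of balanced designs of subexponential size.

\section{Conclusion}\label{sec:con}

For regular three-level designs, the word-length pattern determines the excess discrepancy of every level permutation up to explicit factors, and these factors are optimal. The lower factor decays very slowly. This supports the strategy of Tang, Xu and Lin (2012) for moderate numbers of factors, and in the saturated case their strategy is exactly optimal among orthogonal arrays. For very many factors it can lose an unbounded factor.

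Two questions remain open. We have not found the best bases for regular designs with more than three levels, where Theorems~\ref{thm:gen} and~\ref{thm:small} give only partial information. Nor have we determined the best permutation of a general unsaturated design.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\section*{Appendix: Proofs of all theorems}

For three-level designs we subtract 1 from every level. The levels $-1,0,1$ are then the elements of $\GF(3)$, and the center run is the zero vector. Let $\gamma(x)$ be the number of nonzero entries of $x$, and let $\gamma(x,y)$ be the number of positions $k$ with $x_k=y_k\ne0$. For independent, uniformly chosen runs $x,y$ of $D$, put
\[
Q(D)=\E(4/3)^{\gamma(x,y)},\qquad M(D)=\E(10/9)^{\gamma(x)},\qquad U_n=(29/27)^n .
\]
As in Fang, Maringer, Tang and Winker (2006) and Tang, Xu and Lin (2012), formula \eqref{eq:cd} reduces to $\phi=(13/12)^n-2M+Q$. Hence
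\begin{equation}\label{eq:delta}
\Delta=Q-2M+U_n .
\end{equation}
The average of $(4/3)^{\gamma(x,y)}$ over all $y\in\GF(3)^n$ is $(10/9)^{\gamma(x)}$. So $Q$, $U_n$ and $\Delta$ are the squared norms of $\mu_D$, $\mu_0$ and $\mu_D-\mu_0$ for this positive definite kernel. In particular,
\begin{equation}\label{eq:tri}
\bigl(\sqrt Q-\sqrt{U_n}\bigr)^2\le\Delta\le Q+U_n .
\end{equation}
Let $z(w)$ be the number of zero entries of $w$. Averaging over level permutations gives $\bar M=U_n$ and
\[
\bar Q=\E(11/9)^{z(x-y)},\qquad\bD=\bar Q-U_n .
\]

Every permutation of $\GF(3)$ is affine, so a level permutation of a regular design is regular. It therefore suffices to prove Theorems~\ref{thm:main} and~\ref{thm:asym} for $D'=D$. In a regular design, $w=x-y$ is uniform on $\C$ and independent of $x$. We use the constants
\[
\tau=(4/3)^{2/3},\qquad \eta=(10/9)^{2/3},\qquad c_1=\tfrac{575}{712}\rho^{-3}\approx0.829394,\qquad c_2=\tfrac54\sigma^{-2}\approx1.050347 .
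\]
Note that $\tau=(11/9)\rho$ and $\rho^3=1296/1331$.

\begin{lemma}\label{lem:Q}
A regular design of resolution at least {\rm II} satisfies
\[
\rho^n\bar Q\le Q\le\tfrac13(2\sigma^n+1)\bar Q .
\]
If the resolution is at least {\rm III}, then $Q\ge(1-o(1))(4/3)^{1/3}\rho^n\bar Q$.
\end{lemma}

\begin{proof}
Condition on $w$, and write $z=z(w)$ and $\gamma=\gamma(x,y)$. Then $\gamma$ counts the nonzero entries of $x$ in $z$ fixed positions, so $0\le\gamma\le z$ and $\E\gamma=2z/3$. By convexity,
\[
\rho^n(11/9)^z\le\tau^z\le\E(4/3)^\gamma\le\tfrac23(4/3)^z+\tfrac13\le\tfrac13(2\sigma^n+1)(11/9)^z .
\]
Averaging over $w$ proves the first claim.

At resolution III or more, and for $z\ge1$, we also have $\E\gamma^2/\E\gamma=(2z+1)/3$. Apply Jensen's inequality to the convex function $((4/3)^\gamma-1)/\gamma$ under the size-biased law of $\gamma$. This gives
\[
\E(4/3)^\gamma\ge\frac{2z}{2z+1}(4/3)^{1/3}\tau^z .
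\]
For $z\ge n/2$ the right side is at least $\frac n{n+1}(4/3)^{1/3}\rho^n(11/9)^z$. For $z<n/2$ we use $\tau^z\ge\rho^{n/2}(11/9)^z$ instead, which is stronger when $n$ is large.
\end{proof}

The proof of Theorem~\ref{thm:main} uses deletion and contraction, a device familiar from the theory of weight enumerators [Greene (1976)]. We remove a whole class of fully aliased columns at a time, so that no constant column is ever created.

Let $D$ be regular of resolution at least II. Let $P$ be the set of columns $k$ such that $w_k=w_1$ for all $w\in\C$ or $w_k=-w_1$ for all $w\in\C$. Put $p=|P|$, $\ell=n-p$ and $U=U_\ell$. The value $t$ of the first column determines all columns in $P$. Let $\gamma_t$ be the number of them that are then nonzero, so that
\begin{equation}\label{eq:gam}
0\le\gamma_t\le p,\qquad\gamma_{-1}+\gamma_0+\gamma_1=2p .
\end{equation}
Let $D^-$ be $D$ without the columns in $P$, and let $D_t$ consist of the runs of $D^-$ that come from runs with $x_1=t$. These designs are regular and have no constant column. The three designs $D_t$ are cosets of one subspace, so they have a common average excess. Write
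\[
V=\bD(D^-),\qquad W=\bD(D_t).
\]
A design with no columns has $Q=M=1$ and $\Delta=\bD=0$. Finally, put
\[
a(\gamma)=\frac{(4/3)^\gamma-1}9,\qquad b(\gamma)=\frac{(10/9)^\gamma-1}3,\qquad\alpha=\sum_ta(\gamma_t),\qquad\beta=\sum_tb(\gamma_t),
\]
\[
\bar\alpha=\frac{(11/9)^p-1}3,\qquad u=\Bigl(\frac{29}{27}\Bigr)^p-1,\qquad\nu=\frac{27}{29}\Bigl(\frac{11}9\Bigr)^{1/3}.
\]

\begin{lemma}\label{lem:rec}
With this notation,
\begin{align}
Q(D)&=Q(D^-)+\sum_ta(\gamma_t)Q(D_t),\label{eq:rQ}\\
\Delta(D)&=\Delta(D^-)+\sum_t\bigl\{[a(\gamma_t)-b(\gamma_t)]Q(D_t)+b(\gamma_t)\Delta(D_t)\bigr\}+(u-\beta)U,\label{eq:rD}\\
\bD(D)&=V+\bar\alpha W+(\bar\alpha-u)U,\label{eq:rB}\\
W&\le3V+2(1-\nu^\ell)U.\label{eq:rW}
\end{align}
\end{lemma}

\begin{proof}
If $x_1\ne y_1$, then $x$ and $y$ differ in every column of $P$, and these columns contribute the factor 1 to $(4/3)^{\gamma(x,y)}$. If $x_1=y_1=t$, which has probability $1/9$, they contribute $(4/3)^{\gamma_t}$. This proves \eqref{eq:rQ}. In the same way,
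\[
M(D)=M(D^-)+\sum_tb(\gamma_t)M(D_t),\qquad\bar Q(D)=\bar Q(D^-)+\bar\alpha(W+U),\qquad U_n=(1+u)U .
\]
Now \eqref{eq:rB} is immediate, and \eqref{eq:rD} follows from \eqref{eq:delta} on substituting $-2M(D_t)=\Delta(D_t)-Q(D_t)-U$.

For \eqref{eq:rW}, let $z'$ count the zeros of $w$ outside $P$, so that $V+U=\E(11/9)^{z'}$. Given $w_1=0$, the expectation equals $W+U$. Given $w_1=1$ or $w_1=-1$, each coordinate outside $P$ is uniform, so by Jensen's inequality the expectation is at least $(11/9)^{\ell/3}=\nu^\ell U$. Hence $3(V+U)\ge W+U+2\nu^\ell U$.
\end{proof}

We next compare the coefficients in \eqref{eq:rD} and \eqref{eq:rB}. Define
\[
(\alpha_0,\beta_0)=\begin{cases}(2/27,\ 2/27),&p=1,\\(117/729,\ 111/729),&p=2,\\((\tau^p-1)/3,\ \eta^p-1),&p\ge3,\end{cases}
\]
\[
G(p)=\alpha_0-(1-c_1)\beta_0-c_1\rho^p\bar\alpha,\qquad H(p)=\alpha_0-2\beta_0+u-c_1\rho^p(\bar\alpha-u).
\]

\begin{lemma}\label{lem:num}
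Let $p\ge1$ and $\gamma_t$ be integers satisfying \eqref{eq:gam}. Then:
\begin{enumerate}
\item[{\rm(i)}] $a(\gamma_t)\ge b(\gamma_t)\ge0$, $\ \beta\ge\beta_0$, $\ \alpha-2\beta\ge\alpha_0-2\beta_0$, and $\alpha_0\ge u\ge\beta_0$;
\item[{\rm(ii)}] $H(p)\ge0$ for all $p$, $\ G(p)\ge0$ for $p\ne3$, and $G(3)>-0.0031$;
\item[{\rm(iii)}] $\alpha\le\sigma^p\bar\alpha$, $\ \alpha-4\beta+3u\ge0$, and $\alpha-2\beta+u\le c_2\sigma^p(\bar\alpha-u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Descartes' rule of signs for exponential sums [see Jameson (2006)]. It states that if $r_1>r_2>\cdots>0$, then the number of real zeros of $p\mapsto\sum_je_jr_j^p$, counted with multiplicity, is at most the number of sign changes in $e_1,e_2,\ldots$. All such sums below are displayed with decreasing bases.

For integers $\gamma\ge0$,
\begin{equation}\label{eq:binom}
a(\gamma)=\frac13\sum_{j\ge1}\binom\gamma j3^{j-1}9^{-j},\qquad b(\gamma)=\frac13\sum_{j\ge1}\binom\gamma j9^{-j}.
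\end{equation}
The functions $a$, $b$ and $a-2b$ are convex on $[0,\infty)$. For $a-2b$ this holds because $\ln^2(4/3)>6\ln^2(10/9)$.

(i) The first claim follows from \eqref{eq:binom}. For $p=1$ we have $\alpha=\beta=u=\bar\alpha=2/27$. For $p=2$, the pair $729(\alpha,\beta)$ is $(117,111)$ or $(126,114)$, while $729u=112$ and $729\bar\alpha=120$. This settles $p\le2$.

For $p\ge3$, the bounds on $\beta$ and $\alpha-2\beta$ are Jensen's inequality, and $u\ge\beta_0$ because $\eta<29/27$. The function
\[
\frac{\alpha_0-u}{(29/27)^p}=\frac13\Bigl(\frac{27\tau}{29}\Bigr)^p+\frac23\Bigl(\frac{27}{29}\Bigr)^p-1
\]
is convex in $p$ and vanishes at $0$. It is positive at $3$, since $34/27>(29/27)^3$. So it is positive for all $p\ge3$.

(ii) We have $H(1)=0$ and $G(1)=\frac2{27}c_1(1-\rho)>0$. Since $c_1\rho^2<0.8148$,
\[
729H(2)=7-8c_1\rho^2>0,\qquad729G(2)=6+111c_1-120c_1\rho^2>0 .
\]
For $p\ge3$, $H$ and $G$ agree with
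\begin{align*}
\tilde H(p)&=\frac{1-c_1}3\tau^p+\Bigl(\frac{29}{27}\Bigr)^p-2\eta^p+c_1\Bigl(\frac{29\rho}{27}\Bigr)^p+\frac23-\frac{2c_1}3\rho^p,\\
\tilde G(p)&=\frac{1-c_1}3\tau^p-(1-c_1)\eta^p-\Bigl(c_1-\frac23\Bigr)+\frac{c_1}3\rho^p .
\end{align*}
The function $\tilde H$ has at most three real zeros, and it tends to $\pm\infty$ as $p\to\pm\infty$. We have $\tilde H(0)=0$, and $\tilde H(3)=0$ by the choice of $c_1$. Suppose that $\tilde H$ were negative somewhere on $(3,\infty)$. Then it would have a third zero there, all three zeros would be simple, and $\tilde H$ would be positive on $(0,3)$. But $\tilde H(1)\approx-0.00099$. Hence $\tilde H\ge0$ on $[3,\infty)$.

The function $\tilde G$ has at most two real zeros. We have $\tilde G(0)=0$, $\tilde G(3)\approx-0.00306$ and $\tilde G(4)\approx0.00061$. So the second zero lies in $(3,4)$, and $\tilde G>0$ on $[4,\infty)$.

(iii) If $f$ is convex on $[0,p]$ and $f(0)=0$, then \eqref{eq:gam} gives $\sum_tf(\gamma_t)\le2f(p)$. Thus $\alpha\le2a(p)$. The inequality $2a(p)\le\sigma^p\bar\alpha$ is equivalent to $3\sigma^p\le(4/3)^p+2$. This follows from the arithmetic--geometric mean inequality, since $\sigma^3<4/3$.

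By \eqref{eq:binom}, $a(\gamma)-4b(\gamma)\ge-\gamma/9-\binom\gamma2/243$. Therefore $\alpha-4\beta\ge-2p/9-2\binom p2/243$, whereas $3u\ge2p/9+4\binom p2/243$. This proves the second claim.

Finally, $\alpha-2\beta\le2a(p)-4b(p)$, and $c_2\sigma^p(\bar\alpha-u)-[2a(p)-4b(p)+u]$ equals
\[
\Bigl(\frac{c_2}3-\frac29\Bigr)\Bigl(\frac43\Bigr)^p-c_2\Bigl(\frac{29\sigma}{27}\Bigr)^p+\frac43\Bigl(\frac{10}9\Bigr)^p+\frac{2c_2}3\sigma^p-\Bigl(\frac{29}{27}\Bigr)^p-\frac19 .
\]
This sum has three sign changes, vanishes at $p=0,1,2$, and has a positive leading coefficient. Hence it is positive for $p>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove by induction on $n$ that
\[
Q(D)\ge U_n\qquad\text{and}\qquad c_1\rho^n\bD(D)\le\Delta(D)\le c_2\sigma^n\bD(D).
\]
The case $n=0$ is trivial. For $n\ge1$, the induction hypothesis applies to $D^-$ and to each $D_t$. By Lemma~\ref{lem:num}(i), $\alpha\ge\alpha_0\ge u$. So \eqref{eq:rQ} gives $Q(D)\ge(1+u)U=U_n$.

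\emph{The lower bound.} Put $r=\rho^\ell$ and $Q_*=\max\{U,\ r(W+U)\}$. By the induction hypothesis and Lemma~\ref{lem:Q}, $Q(D_t)\ge Q_*$ for each $t$. Lemma~\ref{lem:num}(i) then gives
\begin{align*}
\sum_t[a(\gamma_t)-b(\gamma_t)]Q(D_t)+(u-\beta)U&\ge(\alpha-2\beta)Q_*+\beta(Q_*-U)+uU\\
&\ge(\alpha_0-2\beta_0)Q_*+\beta_0(Q_*-U)+uU\\
&\ge(\alpha_0-\beta_0)\,r(W+U)+(u-\beta_0)U .
\end{align*}
Also $\Delta(D^-)\ge c_1rV$ and $\sum_tb(\gamma_t)\Delta(D_t)\ge\beta_0c_1rW$. Insert these three bounds in \eqref{eq:rD}, and subtract $c_1\rho^pr$ times \eqref{eq:rB}. We obtain
\begin{equation}\label{eq:key}
\Delta(D)-c_1\rho^n\bD(D)\ge r\bigl[c_1(1-\rho^p)V+G(p)W+H(p)U\bigr]+(1-r)(u-\beta_0)U .
\end{equation}
If $p\ne3$, every term on the right is nonnegative.

Let $p=3$. Then $c_1(1-\rho^3)>0.0218$ and $u-\beta_0=89/3^9>0.0045$. By Lemma~\ref{lem:num}(ii) and \eqref{eq:rW},
\[
G(3)W\ge-0.0093\,V-0.0062\,(1-\nu^\ell)U .
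\]
Since $\ln\nu\approx-0.004569$ and $\ln\rho\approx-0.008883$,
\[
r(1-\nu^\ell)\le r\ell\,|\ln\nu|\le0.52\,r\ln(1/r)\le0.52\,(1-r).
\]
So the right side of \eqref{eq:key} is at least $(0.0218-0.0093)\,rV+(0.0045-0.0033)(1-r)U$, which is nonnegative.

\emph{The upper bound.} Put $R=\sigma^\ell\ge1$. By Lemma~\ref{lem:Q}, $Q(D_t)\le RW+\frac13(2R+1)U$. Now \eqref{eq:rD}, the induction hypothesis and Lemma~\ref{lem:num} give
\begin{align*}
\Delta(D)&\le c_2RV+R(\alpha-\beta+c_2\beta)W+\Bigl[\frac{2R}3(\alpha-\beta)+\frac{\alpha-4\beta+3u}3\Bigr]U\\
&\le R\bigl[c_2V+c_2\alpha W+(\alpha-2\beta+u)U\bigr]\\
&\le c_2R\sigma^p\bigl[V+\bar\alpha W+(\bar\alpha-u)U\bigr]=c_2\sigma^n\bD(D).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Call a set $X$ of columns \emph{free} if there is no word whose support lies in $X\cup\{k\}$ for some column $k$. We claim that if $D$ has a free set of size $L$, then
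\begin{equation}\label{eq:free}
c_1\rho^{n-L}\bD(D)\le\Delta(D)\le c_2\sigma^{n-L}\bD(D).
\end{equation}
For $L=0$ this is Theorem~\ref{thm:main}. For $L\ge1$, order the columns so that the first belongs to $X$. Then $p=1$, and \eqref{eq:rD} and \eqref{eq:rB} become
\[
\Delta(D)=\Delta(D^-)+\sum_tb(\gamma_t)\Delta(D_t),\qquad\bD(D)=V+\beta W .
\]
Every word of $D^-$ or $D_t$ is a word of $D$ with its first entry deleted. So $X\setminus\{1\}$ is free in these designs, and \eqref{eq:free} follows by induction on $L$.

Fix $L\ge1$ with $c_1\rho^{-L}\ge(4/3)^{1/3}$ and $c_2\sigma^{-L}\le2/3$. By \eqref{eq:free}, we need only consider designs with no free set of size $L$. In such a design, take a maximal family of words of length at most $2L$ with pairwise disjoint supports. Let $J$ be their number and $Y$ the union of their supports. Then $|Y|\le2LJ$, and every word of length at most $2L$ meets $Y$.

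Suppose that $n\ge|Y|+L(|Y|+1)$. Choose $|Y|+1$ disjoint sets $X_i$ of size $L$ outside $Y$. For each $i$ there is a word supported in some $X_i\cup\{k_i\}$. This word meets $Y$, so $k_i\in Y$. It also meets $X_i$, because there are no words of length one. Two of the $k_i$ coincide, and a linear combination of the corresponding two words is a word of length at most $2L$ that avoids $Y$. This is a contradiction. Hence $J\to\infty$ as $n\to\infty$, uniformly over these designs.

For a set $S$ of columns, let $e(S)$ be the dimension of the space of vectors in $\C^\perp$ supported in $S$. Let $\pi_S$ be the probability that $x_k\ne0$ for all $k\in S$. The entries of $x$ in some $|S|-e(S)$ of these columns are independent and uniform, so $\pi_S\le(2/3)^{|S|-e(S)}$. Moreover, $w$ vanishes on $S$ with probability $3^{e(S)-|S|}$. Expanding the products over columns gives
\[
Q=\sum_S9^{-|S|}3^{e(S)}\pi_S,\qquad M=\sum_S9^{-|S|}\pi_S,\qquad\bar Q=\sum_S(2/27)^{|S|}3^{e(S)} .
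\]
Let $\mathbf S$ contain each column independently with probability $2/29$, so that $\Pr(\mathbf S=S)=(2/27)^{|S|}/U_n$. It contains each of the $J$ disjoint supports independently, with probability at least $(2/29)^{2L}$. Thus $e(\mathbf S)\to\infty$ in probability, and $\bar Q/U_n=\E\,3^{e(\mathbf S)}\to\infty$. For each fixed $h$,
\[
M\le3^{-h}Q+(3/2)^h\,U_n\Pr(e(\mathbf S)<h)=3^{-h}Q+o(U_n).
\]
By \eqref{eq:delta}, $\Delta\ge(1-2\cdot3^{-h})Q$ for large $n$. Together with \eqref{eq:tri}, this gives
\[
(1-o(1))Q\le\Delta\le Q+o(\bar Q),\qquad\bD=(1-o(1))\bar Q .
\]
The three bounds now follow from Lemma~\ref{lem:Q}.

For sharpness, first take the three-run design with $n$ identical columns. It has $\bar Q=((11/9)^n+2)/3$ and $Q=(2(4/3)^n+7)/9$. When $3$ divides $n$, we can permute its levels so that each run has $n/3$ zeros, and then $Q=(\tau^n+2)/3$. Next take $D_*$. By the counts in the next proof, it has $Q\sim(4/3)^{1/3}\tau^n/N$. Any two of its distinct runs agree in $(n-1)/3$ positions, so $\bar Q\sim(11/9)^n/N$. In all three cases $U_n$ is negligible, so $\Delta/\bD\sim Q/\bar Q$ by \eqref{eq:tri}. These ratios are asymptotic to $\frac23\sigma^n$, $\rho^n$ and $(4/3)^{1/3}\rho^n$, respectively.
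\end{proof}

The next two proofs bound a function from below by an interpolating polynomial. This is the standard method behind linear programming bounds for energy; see, for example, Cohn and Zhao (2014).

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Let $x^{(1)},\ldots,x^{(N)}$ be the runs, and put $\psi(y)=(4/3)^y-2N(10/9)^y$. Then
\begin{equation}\label{eq:sat}
N^2\bigl[\phi(D)-(13/12)^n\bigr]=\sum_i\psi\bigl(\gamma(x^{(i)})\bigr)+\sum_{i\ne j}(4/3)^{\gamma(x^{(i)},x^{(j)})} .
\end{equation}
Strength two determines the first two moments of $\gamma(x)$ and of $\gamma(x,y)$. So for any polynomial $q$ of degree at most two, the sums $\sum_iq(\gamma(x^{(i)}))$ and $\sum_{i\ne j}q(\gamma(x^{(i)},x^{(j)}))$ have the same values for $D$ as for $D_*$.

Put $g=N/3$. The runs of $D_*$ form a linear space. The zero run has $\gamma(x)=0$, and all other runs have $\gamma(x)=g$. Among ordered pairs of distinct runs, the $3(N-1)$ linearly dependent pairs have $\gamma(x,y)=0$. The other $(N-1)(N-3)$ pairs have $\gamma(x,y)=N/9$. This gives the stated value of $\phi(D_*)$.

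Let $q_1$ be the quadratic that agrees with $(4/3)^y$ at $0$ and is tangent to it at $N/9$. Since $(4/3)^y$ has a positive third derivative, $(4/3)^y\ge q_1(y)$ for $y\ge0$. Equality holds at both values that occur in $D_*$. Hence $D_*$ minimizes the second sum in \eqref{eq:sat}.

Let $q_2$ be the quadratic that agrees with $\psi$ at $0$, $g$ and $g+1$. We claim that $\psi(y)>q_2(y)$ for every other nonnegative integer $y$. By the Hermite--Genocchi formula,
\[
\psi(y)-q_2(y)=\tfrac16\,y(y-g)(y-g-1)\,\E\psi'''(\xi),
\]
where $\xi$ is a convex combination of $0,g,g+1,y$ with weights uniform on the simplex. The polynomial factor is positive, and $\E\xi=(2g+1+y)/4$. Chebyshev's association inequality and Jensen's inequality give
\[
\E(4/3)^\xi\ge\E(10/9)^\xi\cdot\E(6/5)^\xi\ge(6/5)^{\E\xi}\,\E(10/9)^\xi .
\]
Since $[\ln(4/3)/\ln(10/9)]^3>20.35$, it suffices that $20.35\,(6/5)^{\E\xi}>2N$. This holds in the following cases:
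\begin{itemize}
\item $N=9$, where $\E\xi\ge2$;
\item $N=27$ and $y\ge3$, where $\E\xi\ge5.5$;
\item $N\ge81$, where $\E\xi\ge N/6$.
\end{itemize}
In the two remaining cases, $N=27$ and $y=1,2$, direct evaluation gives $\psi(y)-q_2(y)\approx0.108$ and $0.247$. This proves the claim, so $D_*$ also minimizes the first sum in \eqref{eq:sat}.

If $\phi(D)=\phi(D_*)$, then every $\gamma(x^{(i)})$ lies in $\{0,g,g+1\}$. Their mean is $2n/3<g$, so one of them is zero, and $D$ contains the center run. Conversely, a regular saturated design that contains the center run has the same counts as $D_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Any three distinct vectors of the form $(1,y)$, $y\in\{0,1\}^{k-1}$, are linearly independent over $\GF(3)$. There are $2^{k-1}\ge n$ such vectors. Choosing $n$ of them that span $\GF(3)^k$, we obtain a regular $(N,3^n)$-design of strength three. So every minimum aberration design has strength three, and so does each of its level permutations $D'$.

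In $D'$, the variable $\gamma(x)-2n/3$ therefore has mean $0$, second moment $2n/9$ and third moment $-2n/27$. These are also the first three moments of a two-point law on $y_\pm=(-1\pm\sqrt{8n+1})/6$, and this law gives $y_+$ probability greater than $1/2$. The cubic tangent to $(4/3)^y$ at $y_-$ and $y_+$ lies below $(4/3)^y$, because the fourth derivative is positive. Keeping only the terms with $i=j$ in $Q$, we get
\[
Q(D')\ge\frac1N\,\E(4/3)^{\gamma(x)}\ge\frac{\tau^n(4/3)^{y_+}}{2N}.
\]
Since $N$ is polynomial in $n$ and $\tau>29/27$, \eqref{eq:tri} gives $\phi(D')\ge Q(D')/2$ for large $n$.

To construct $D^\dagger$, note that $k\ge m$. Delete $k-m$ columns from the $3^m$-run design $D_*$. For large $m$ the runs remain distinct, since any two of them differ in $3^{m-1}$ columns. Cross the result with a full factorial in $k-m$ new factors. This gives a regular $(N,3^n)$-design with distinct runs and strength two. All its runs satisfy $\gamma(x)\le3^{m-1}+k-m\le2n/3+k$. Hence
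\[
\phi(D^\dagger)\le(13/12)^n+Q(D^\dagger)\le2(4/3)^k\tau^n .
\]
So $\phi(D')/\phi(D^\dagger)\ge(4/3)^{y_+}/(8\cdot4^k)$. The result follows from $4^k\le16n^2$ and $y_+\ge\sqrt{2n}/3-1/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
In the positive semidefinite order, $\lambda_-\bar K\preceq K\preceq\lambda_+\bar K$. Kronecker products of positive semidefinite matrices preserve this order. Since $\bD_K$ is constant on $\PP(D)$, the inequalities follow.

For sharpness, let $v\ne0$ satisfy $Kv=\lambda_\pm\bar Kv$. Choose a rational vector $g$ with zero sum and $g^TKg>0$. Such a vector exists, since otherwise $\bar K$ would be singular. Put
\[
f=g^{\otimes(t+1)}\otimes v^{\otimes(n-t-1)},\qquad\kappa=\bigl(g^TKg/g^T\bar Kg\bigr)^{t+1}.
\]
Then $f^TK^{\otimes n}f/f^T\bar K^{\otimes n}f=\kappa\lambda_\pm^{n-t-1}$. Every $t$-dimensional margin of $f$ vanishes, and this remains true when $v$ is replaced by a rational approximation. After this replacement, and for small rational $\varepsilon>0$, the vector $\mu_0+\varepsilon f$ is the frequency vector of an orthogonal array of strength $t$. The claim follows by continuity.
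\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $Q$ now denote the last term of \eqref{eq:cd}. In the norm given by the reproducing kernel of the CD, $\phi$ is the squared distance between the design and the uniform distribution on the cube. Their squared norms are $Q$ and $(13/12)^n$ [Hickernell (1998)]. The kernel is positive, so
\[
Q/2-(13/12)^n\le\phi\le Q+(13/12)^n .
\]
Put $T=N^{-1}\sum_i\prod_kd(x_{ik})$. Positivity of the kernel and the Cauchy--Schwarz inequality give $T/N\le Q\le T$.

The average of $T$ over $\PP(D)$ is $d_A^n$, and its maximum lies between $d_M^n/N$ and $d_M^n$. Since the columns are balanced, the arithmetic--geometric mean inequality gives $T\ge d_G^n$ for every permutation. Under a random level permutation, the entries of each run are independent and uniform, and $0\le\ln d(x)\le1$. By Hoeffding's inequality and a union bound over the runs, some permutation satisfies
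\[
T\le d_G^n\exp\sqrt{\tfrac12\,n\ln(2N)} .
\]
It remains to check that $(13/12)^n$ is negligible. The mean of $d(x)-1$ is at least $2/9$, and $\ln(1+y)\ge2y\ln(3/2)$ on $[0,1/2]$. Hence $d_G\ge(3/2)^{4/9}>13/12$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Chen, G. and Tang, B. (2022). A study of orthogonal array-based designs under a broad class of space-filling criteria. \emph{Ann. Statist.} \textbf{50} 2925--2949.
\item Cheng, S.-W. and Ye, K. Q. (2004). Geometric isomorphism and minimum aberration for factorial designs with quantitative factors. \emph{Ann. Statist.} \textbf{32} 2168--2185.
\item Cohn, H. and Zhao, Y. (2014). Energy-minimizing error-correcting codes. \emph{IEEE Trans. Inform. Theory} \textbf{60} 7442--7450.
\item Fang, K.-T., Maringer, D., Tang, Y. and Winker, P. (2006). Lower bounds and stochastic optimization algorithms for uniform designs with three or four levels. \emph{Math. Comp.} \textbf{75} 859--878.
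\item Fries, A. and Hunter, W. G. (1980). Minimum aberration $2^{k-p}$ designs. \emph{Technometrics} \textbf{22} 601--608.
\item Greene, C. (1976). Weight enumeration and the geometry of linear codes. \emph{Stud. Appl. Math.} \textbf{55} 119--128.
\item Hickernell, F. J. (1998). A generalized discrepancy and quadrature error bound. \emph{Math. Comp.} \textbf{67} 299--322.
\item Jameson, G. J. O. (2006). Counting zeros of generalised polynomials: Descartes' rule of signs and Laguerre's extensions. \emph{Math. Gaz.} \textbf{90} 223--234.
\item Tang, Y. and Xu, H. (2013). An effective construction method for multi-level uniform designs. \emph{J. Statist. Plann. Inference} \textbf{143} 1583--1589.
\item Tang, Y. and Xu, H. (2014). Permuting regular fractional factorial designs for screening quantitative factors. \emph{Biometrika} \textbf{101} 333--350.
\item Tang, Y., Xu, H. and Lin, D. K. J. (2012). Uniform fractional factorial designs. \emph{Ann. Statist.} \textbf{40} 891--907.
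\item Wang, L. and Xu, H. (2022). A class of multilevel nonregular designs for studying quantitative factors. \emph{Statist. Sinica} \textbf{32} 825--845.
\item Xu, H. and Wu, C. F. J. (2001). Generalized minimum aberration for asymmetrical fractional factorial designs. \emph{Ann. Statist.} \textbf{29} 1066--1077.
\item Zhou, Y.-D. and Xu, H. (2014). Space-filling fractional factorial designs. \emph{J. Amer. Statist. Assoc.} \textbf{109} 1134--1144.
\end{list}

\end{document}
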